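\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ts}{t_{\rm sys}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Optimal bailouts under default contagion: pushing the laggard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ banks whose capitals are drifted Brownian motions. Each default costs every remaining bank $\alpha/N$, and a regulator may inject capital at total rate $cN$. For nonnegative drift, we prove that giving the whole budget to the poorest surviving bank is asymptotically optimal among all adapted strategies. This holds simultaneously for all horizons before the first blow-up of the uncontrolled McKean--Vlasov equation, and for all bounded increasing concave welfare criteria. The optimal default curve is characterized by a free boundary problem. Aldous' push-the-laggard principle, proved by Tang and Tsai without interaction, thus extends to systems with contagion. For strong contagion we also find the critical budget for averting a systemic crisis. It is given by an optimal stopping formula that does not involve $\alpha$: above it almost all banks can be saved, and below it every strategy suffers a macroscopic cascade. Two examples show that pushing the laggard can fail to be optimal after the blow-up, or when the drift is negative.
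\end{abstract}

\textit{Key words:} Atlas model, budget control, comparison principle, default contagion, free boundary problem, McKean--Vlasov equation, supercooled Stefan problem, systemic risk.

\medskip
\textit{AMS 2020 Mathematics Subject Classification:} 35R35, 60K35, 91G45, 93E20.

\section{Introduction}

A failing bank imposes losses on its creditors, and these losses can make other banks fail. A standard model for this feedback is a system of Brownian particles that interact through their hitting times \cite{DIRT,HLS,NS}. Its mean-field limit is a probabilistic form of the supercooled Stefan problem \cite{CRS,DNS}, in which a systemic crisis is a jump in the proportion of defaults. This paper asks how a regulator with limited resources should distribute capital in such a system.

Let $Z^1,\ldots,Z^N$ be i.i.d.\ initial capitals with law $\theta$ on $(0,\infty)$, and let $B^1,\ldots,B^N$ be independent Brownian motions, independent of the $Z^i$. Fix a contagion strength $\alpha>0$, a drift $\beta$ and a budget per bank $c>0$. A \emph{strategy} is a process $\phi=(\phi^1,\ldots,\phi^N)$, progressively measurable for the filtration of the $Z^i$ and $B^i$, such that
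\[
\phi^i_t\ge0,\qquad \sum_{i=1}^N\phi^i_t\le cN .
\]
Let $\Phi_N$ be the set of strategies. The capitals follow
\begin{equation}\label{particle}
X^i_t=Z^i+\beta t+B^i_t+\int_0^t\phi^i_s\,ds-\alpha L^{\phi,N}_t,\qquad
L^{\phi,N}_t:=\frac1N\sum_{i=1}^N\one_{\{\tau_i\le t\}},
\end{equation}
where $\tau_i:=\inf\{t\ge0:X^i_t\le0\}$. The regulator wants to maximize the expectation of the number of survivors $S^{\phi,N}_T:=N(1-L^{\phi,N}_T)$. Without control, the limit $N\to\infty$ leads to the McKean--Vlasov equation
\begin{equation}\label{MV}
L_t=\P(\tau\le t),\qquad \tau:=\inf\{t\ge 0:Y_t\le\alpha L_t\},\qquad Y_t:=Z+\beta t+B_t .
\end{equation}
We denote its minimal solution by $L^0$, and the time of the first systemic crisis by
\[
\ts:=\inf\{t\ge0:L^0_t>L^0_{t-}\},\qquad L^0_{0-}:=0 .
\]

Without contagion, the control problem is Aldous' ``Up the River'' problem \cite{Aldous}. He conjectured that the best rule is to \emph{push the laggard}, that is, to give the whole budget to the lowest surviving particle. Tang and Tsai \cite{TT} proved that this rule is asymptotically optimal for a unit budget, zero drift and particles started at $1$. Bayraktar, Guo, Tang and Zhang \cite{BGTZ} added contagion and studied the order of magnitude of the number of survivors under a unit budget, which is $c=1/N$ in \eqref{particle}. They left open what the optimal control is. We keep $c$ fixed, so that the budget changes the proportion of survivors. This is also the scale on which the surviving particles of \cite{TT} evolve after diffusive rescaling.

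Other bailout problems have been studied in this model. Cuchiero, Reisinger and Rigger \cite{CRR} cap each bank's injection rate, prove convergence to a mean-field control problem, and compute strategies numerically for a regularized version. See \cite{HJ} for control with regularized killing and \cite{CJS} for mean-field control with absorption. The closest exact solution is due to Guo and Yan \cite{GY}. Their planner has no outside capital but chooses who bears the default losses, and they use the increasing concave order to prove that taxing the richest is optimal. To our knowledge, no optimal injection strategy had been identified when losses are shared as in \eqref{particle}.

Our first result is that, for $\beta\ge0$, pushing the laggard is asymptotically optimal throughout $[0,\ts)$. We only assume that the initial law is subcritical near the origin. When $\ts=\infty$, the rule also maximizes the proportion of banks that survive forever. The second result concerns strong contagion, where the regulator's first concern is whether a crisis can be averted at all. We determine the critical budget and show that it does not depend on $\alpha$. Finally, we show by examples that neither $T<\ts$ nor $\beta\ge0$ can be dropped from the first result. We do not identify the optimal strategy in those two remaining regimes.

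Contagion acts on each bank like a negative drift, so our last example suggests that pushing the laggard should fail. It succeeds because of a collective structure. In the coordinate $X^i+\alpha L^{\phi,N}$, leave each defaulted bank at the level where it failed. As long as there is no crisis, these banks fill an interval with density $1/\alpha$. The twice integrated law of the whole population, alive and defaulted, then satisfies an equation with a comparison principle. Integrating twice is classical for the Stefan problem \cite{FPHO}, and order comparisons for particle systems with free boundaries are developed in \cite{CDGP}. Our weak description of the laggard follows the approach of Atar \cite{Atar} and Atar and Budhiraja \cite{AB}; see also \cite{CDSS,Jettkant} for Stefan problems arising from the Atlas model. The main difficulty is that the laggard may touch and leave the default boundary in an irregular way. We avoid any regularity theory for its path by sliding one solution and lifting the survivors of the other slightly off the boundary.

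\paragraph{A word on notation.}
A superscript $0$ refers to the uncontrolled system. We write $\phi^*$ for pushing the laggard, with ties broken by index, and $L^{*,N},S^{*,N}$ for the corresponding processes. We put $\langle\mu,f\rangle:=\int f\,d\mu$ and
\[
\Lc:=\partial_t-\tfrac12\partial_{xx}+\beta\partial_x .
\]
Differential equations and inequalities are meant in the sense of distributions. We assume $\beta\ge0$, except in Theorem \ref{thm:sharp}(ii).

\medskip
Section \ref{sec:results} contains the definitions and the statements. Sections \ref{sec:opt}--\ref{sec:sharp} contain the proofs.

\section{Preliminaries and main results}\label{sec:results}

\subsection{Preliminaries}

For a given strategy, \eqref{particle} may have several solutions. As in \cite{BGTZ} we take the minimal one, since any other has more defaults. It is built as follows. When a live bank hits zero, the live banks are examined in increasing order of capital. They are removed one at a time, each removal costing the others $\alpha/N$, until the next one has positive capital. The relative size of the largest such cascade is
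\[
\Delta^{\phi,N}_T:=\sup_{t\le T}\big(L^{\phi,N}_t-L^{\phi,N}_{t-}\big).
\]
Injections into a defaulted bank have no effect, so we take $\phi^i=0$ after $\tau_i$. Between defaults, pushing the laggard gives an SDE with bounded measurable drift. This has a unique strong solution \cite{Ver}, so $\phi^*\in\Phi_N$.

Put $Y^i_t:=X^i_t+\alpha L^{\phi,N}_t$. The construction has two consequences.
\begin{itemize}
\item[(P1)] If bank $i$ is the $j$-th to be removed, then $\alpha L^{\phi,N}_{\tau_i-}\le Y^i_{\tau_i}\le\alpha(j-1)/N$.
\item[(P2)] A bank that is alive at time $t$ without control is alive at time $t$ under every strategy, and its value of $Y^i_t$ is at least as large.
\end{itemize}
We use two facts from \cite[Sections 3 and 4.1]{BGTZ}; see also \cite{CRS}.
\begin{itemize}
\item[(M1)] The minimal solution $L^0$ of \eqref{MV} exists and is obtained by monotone iteration from $0$. Hence $L^0\le\ell$ for every nondecreasing right-continuous $\ell:\R_+\to[0,1]$ such that $\P(Y_s\le\alpha\ell_s\text{ for some }s\le t)\le\ell_t$ for all $t$.
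\item[(M2)] Every limit point in law of the uncontrolled processes $L^{0,N}$ almost surely solves \eqref{MV}, and is therefore at least $L^0$.
\end{itemize}
From now on $\tau$ is the hitting time of $\La^0:=\alpha L^0$ by $Y$, and $\mu^0_t:=\P(Y_t\in\cdot\,,\tau>t)$.

The limits of controlled systems are described by the following objects. One should think of $\rho_t$ as the law of $Y^i_{t\wedge\tau_i}$, of $\nu_t$ as its defaulted part, and of $M(t,x)$ as the rate of injection into the banks below $x$.

\begin{definition}\label{def:flow}
Let $(\rho_t)_{t\ge0}$ be a weakly continuous family of probability measures on $\R_+$ with $\rho_0=\theta$. Let $(\nu_t)_{t\ge0}$ be a nondecreasing right-continuous family of measures with $\nu_t\le\rho_t$, and let $M$ be a Borel function on $\R_+\times\R$. Put $\mu_t:=\rho_t-\nu_t$, $L_t:=\nu_t(\R_+)$, $\La_t:=\alpha L_t$, and
\[
F(t,x):=\rho_t((-\infty,x]),\qquad W(t,x):=\langle\rho_t,(x-\cdot)^+\rangle,\qquad V(t,x):=\langle\mu_t,(x-\cdot)^+\rangle .
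\]
We call $(\rho,\nu,M)$ a \emph{flow} if the following hold.
\begin{itemize}
\item[(F1)] $\nu_t$ is carried by $[0,\La_t]$, $\mu_t$ is carried by $[\La_t,\infty)$, and $\nu_t([0,x])\ge x/\alpha$ for $0\le x\le\La_t$.
\item[(F2)] $0\le M\le c$, and $M(t,\cdot)$ is nondecreasing and vanishes on $(-\infty,\La_t)$.
\item[(F3)] $\partial_tW=\frac12\partial_{xx}V-\beta\partial_xV-M$ on $(0,\infty)\times\R$.
\end{itemize}
It is a \emph{laggard flow} if $M=c$ a.e.\ on $\{V>0\}$. It is \emph{dominating} if $\mu_t((x,\infty))\ge\mu^0_t((x,\infty))$ for all $x\in\R$ and $t<\ts$.
\end{definition}

For every flow, $W$ is continuous and $F$ is upper semicontinuous in $(t,x)$.

We use three standard facts of parabolic theory \cite{Lieberman}. First, if $u$ is continuous and $\Lc u$ is locally bounded, then $\partial_xu$ is continuous. Next, let $u\ge0$ be continuous on $(t-h,t]\times[x_0,x_1]$ with $\Lc u\ge0$ inside. If $u(t,x)=0$ for some $x\in(x_0,x_1)$, then $u\equiv0$ (strong maximum principle). If $u>0$ inside and $u(t,x_0)=0$, then $\liminf_{x\downarrow x_0}u(t,x)/(x-x_0)>0$ (Hopf's lemma). We also need the following consequence of Kato's inequality.

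\begin{lemma}\label{lem:kato}
Let $D$ be a Borel function on $(t_0,t_1)\times\R$ with $|D|\le C(1+x^4)$, and suppose that $D^+(t,x)\to0$ as $t\downarrow t_0$ for every $x$. Let $\Lc D\le f$, where $f$ is locally bounded and $f\le0$ a.e.\ on $\{D>0\}$. Then $D\le0$ a.e.
\end{lemma}

\begin{proof}
Let $\Psi$ be smooth and convex, with $\Psi=0$ on $\R_-$ and $\Psi'\le1$. Mollifications of $D$ and $f$ satisfy $\Lc\Psi(D_\eps)\le\Psi'(D_\eps)f_\eps$. In the limit, $\Lc\Psi(D)\le\Psi'(D)f\le0$, and so $\Lc D^+\le0$. Test this inequality against $1/\cosh x$ and apply Gronwall's lemma.
\end{proof}

\subsection{Main results}

The following assumption says that the system is not already in crisis at time $0$. It holds, for instance, when $\theta$ is supported away from the origin.

\begin{assumption}\label{ass}
$\theta([0,x])<x/\alpha$ for all sufficiently small $x>0$.
\end{assumption}

Theorem \ref{thm:limit} identifies the limit of the system in which the laggard is pushed.

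\begin{theorem}\label{thm:limit}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item[(i)] We have $\ts>0$. If $\theta([0,x])\le x/\alpha$ for all $x\ge0$, then $\ts=\infty$.
\item[(ii)] A dominating laggard flow exists, and its components $(\rho^*,\nu^*)$ are unique on $[0,\ts)$. On this interval $L^*$ is continuous, and $L^*_t<L^0_t$ for $t>0$.
\item[(iii)] For $T<\ts$, we have $\sup_{t\le T}|L^{*,N}_t-L^*_t|\to0$ in probability. Moreover, $\sup_{\phi\in\Phi_N}\P(\Delta^{\phi,N}_T>\eps)\to0$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

The classical form of this limit may help the reader, although we do not use it. If the flow is smooth, the density $u$ of $\mu^*$ and the position $\ell$ of the laggard satisfy
\begin{gather*}
\Lc u=0\ \text{ for }x>\ell_t,\qquad u(t,\ell_t)=2c,\qquad \dot L^*_t=\tfrac12\partial_xu(t,\ell_t)+2c(\dot\ell_t-\beta),\\
\ell_t\ge\alpha L^*_t,\qquad \dot L^*_t\ge0,\qquad(\ell_t-\alpha L^*_t)\,\dot L^*_t=0 .
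\end{gather*}
While defaults occur, this is a Stefan problem whose latent heat is reduced from $1/\alpha$ to $1/\alpha-2c$. At other times it is the free boundary problem of the Atlas model.

Our main result is that no strategy does better.

\begin{theorem}\label{thm:opt}
Let Assumption \ref{ass} hold, and let $T<\ts$.
\begin{enumerate}
\item[(i)] For every $\eps>0$,
\[
\lim_{N\to\infty}\ \sup_{\phi\in\Phi_N}\P\big(L^{\phi,N}_t<L^*_t-\eps\text{ for some }t\le T\big)=0 .
\]
In particular,
\begin{equation}\label{value}
\lim_{N\to\infty}\ \sup_{\phi\in\Phi_N}\frac{\E[S^{\phi,N}_T]}N=\lim_{N\to\infty}\frac{\E[S^{*,N}_T]}N=1-L^*_T .
\end{equation}
\item[(ii)] Let $U:\R_+\to\R_+$ be bounded, nondecreasing and concave, and put
\[
J^N(\phi):=\E\Big[\frac1N\sum_{i=1}^NU(X^i_T)\one_{\{\tau_i>T\}}\Big].
\]
Then $\sup_{\phi\in\Phi_N}J^N(\phi)$ and $J^N(\phi^*)$ both converge to $\langle\mu^*_T,U(\cdot-\La^*_T)\rangle$.
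\item[(iii)] If $\ts=\infty$, then \eqref{value} also holds for $T=\infty$, and $L^*_\infty<1$.
\end{enumerate}
\end{theorem}

For example, if all banks start at $1$ and $\alpha\le1$, then pushing the laggard is asymptotically optimal for every $T\in(0,\infty]$, every $\beta\ge0$ and every $c>0$.

We turn to strong contagion. For $T\in(0,\infty]$, define
\begin{equation}\label{kappa}
\kappa_T:=\sup_{t,\sigma}\frac{\E\big[(B_t-\beta t-Z)^+\one_{\{\sigma=t\}}\big]}{\E[\sigma]} .
\end{equation}
Here $t$ ranges over the finite times in $(0,T]$, $\sigma$ ranges over the stopping times of $B$ with $0<\sigma\le t$, and $Z\sim\theta$ is independent of $B$. This constant does not depend on $\alpha$.

\begin{theorem}\label{thm:crit}
Let $\theta$ be supported in $[z_0,\infty)$ with $z_0>0$, and let $T\in(0,\infty]$. Then $\kappa_T\le1/(4z_0)$, and the following hold.
\begin{enumerate}
\item[(i)] If $c>\kappa_T$, then $L^{*,N}_T\to0$ in probability.
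\item[(ii)] If $c<\kappa_T$ and $2\alpha\kappa_T>1$, then a macroscopic cascade is unavoidable:
\[
\lim_{\eta\downarrow0}\ \limsup_{N\to\infty}\ \sup_{\phi\in\Phi_N}\P\big(\Delta^{\phi,N}_T<\eta\big)=0 .
\]
\end{enumerate}
For $\theta=\delta_1$ and $\beta=0$ we have $1/5<\kappa_\infty\le1/4$, so $\kappa_\infty$ is the critical budget for every $\alpha\ge5/2$.
\end{theorem}

Under strong contagion, therefore, averting a crisis takes the same budget as saving almost every bank. The last theorem shows that the two restrictions in Theorem \ref{thm:opt} are needed.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Let $\beta=0$, $\theta=\delta_1$ and $c=1/20$. For all large $\alpha$ and all $T\in[1,\infty]$,
\[
\limsup_{N\to\infty}\frac{\E[S^{*,N}_T]}N\le e^{-\alpha^2/10^4}<\frac1{500\alpha^2}\le\liminf_{N\to\infty}\ \sup_{\phi\in\Phi_N}\frac{\E[S^{\phi,N}_T]}N .
\]
\item[(ii)] There are $\beta<0$, $\alpha$, $c$ and $\theta$ satisfying Assumption \ref{ass} such that $\ts=\infty$ and
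\[
\limsup_{N\to\infty}\frac{\E[S^{*,N}_1]}N<\liminf_{N\to\infty}\ \sup_{\phi\in\Phi_N}\frac{\E[S^{\phi,N}_1]}N .
\]
\end{enumerate}
\end{theorem}

\section{Proof of Theorems \ref{thm:limit} and \ref{thm:opt}}\label{sec:opt}

Assumption \ref{ass} is in force in this section. Together with (F1), it implies that every flow has $\La_0=0$.

\subsection{Limits of the particle system}

Given a strategy, put
\[
\rho^N_t:=\frac1N\sum_i\delta_{Y^i_{t\wedge\tau_i}},\qquad
\nu^N_t:=\frac1N\sum_{i:\,\tau_i\le t}\delta_{Y^i_{\tau_i}},\qquad
M^N(t,x):=\frac1N\sum_i\phi^i_t\one_{\{Y^i_t<x\}},
\]
and define $\mu^N,V^N$ as in Definition \ref{def:flow}. We regard $\rho^N$ as a continuous measure-valued path, with locally uniform convergence. We identify $\nu^N$ with the sub-probability measure on $[0,\infty]\times[0,\alpha]$ that records the times and levels of default, with weak convergence. For $M^N$ we use the weak-$*$ topology of $L^\infty$. The last two state spaces are compact and metrizable. Convergence of $\nu^N$ implies $\nu^N_t\to\nu_t$ weakly for all $t$ outside a countable set, and in particular at the continuity points of $L$. We use Skorokhod's representation when passing to limits.

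\begin{lemma}\label{lem:tight}
For any sequence of strategies, $(\rho^N,\nu^N,M^N)$ is tight, and every limit point is almost surely a flow. For $\phi^*$, every limit point is almost surely a laggard flow.
\end{lemma}

\begin{proof}
Let $\zeta\in C_c^\infty(\R)$ and $f(y):=\int\zeta(x)(x-y)^+dx$. It\^o's formula gives
\begin{equation}\label{ito}
\langle\rho^N_t-\rho^N_0,f\rangle=\int_0^t\langle\mu^N_s,\tfrac12f''+\beta f'\rangle\,ds-\int_0^t\!\!\int\zeta(x)M^N(s,x)\,dx\,ds+m^N_t,
\end{equation}
where $m^N$ is a martingale with quadratic variation at most $t\|f'\|_\infty^2/N$. Both time integrals have bounded integrands. The budget constraint also gives
\[
\sup_{t\le T}\rho^N_t((2R,\infty))\le\frac1N\#\Big\{i:Z^i+\beta T+\max_{t\le T}B^i_t>R\Big\}+\frac{cT}R .
\]
Tightness follows, and the limit of \eqref{ito} is (F3).

By (P1), properties (F1) and (F2) hold for every $N$. Property (F2) passes to the limit because $L^{\phi,N}_t\to L_t$ for a.e.\ $t$. Property (F1) passes to the limit outside a countable set of times, and then holds at all times by right-continuity. Under $\phi^*$ we have $M^NV^N=cV^N$. Since $V^N\to V$ in $L^1_{\rm loc}$, we obtain $MV=cV$ a.e.
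\end{proof}

\begin{lemma}\label{lem:free}
Let $\rho^0_t$ be the law of $Y_{t\wedge\tau}$, and let $\nu^0_t:=\rho^0_t-\mu^0_t$. Then $(\rho^0,\nu^0,0)$ is a flow.
\end{lemma}

\begin{proof}
Property (F3) is It\^o's formula, and only the inequality in (F1) needs proof. Let $0\le x<\La^0_t$ and $s:=\inf\{r:\La^0_r>x\}$. The event $A:=\{\tau<s\}\cup\{Y_s\le x\}$ is contained in $\{\tau\le t,\ Y_\tau\le x\}$. Suppose $\P(A)<x/\alpha$. Let $\ell$ equal $L^0$ on $[0,s)$, $x/\alpha$ on $[s,s+h)$, and $1$ afterwards. For small $h$ it satisfies the condition in (M1). Hence $\La^0\le x$ on $[s,s+h)$, contrary to the definition of $s$. So $\nu^0_t([0,x])\ge\P(A)\ge x/\alpha$.
\end{proof}

The next proof includes a uniqueness statement for the uncontrolled equation before its first jump. For $\beta=0$, uniqueness results under various hypotheses are in \cite{BH,DNS,HLS,Munoz}. We give a direct argument that covers our setting.

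\begin{proposition}\label{prop:dom}
Every limit point in Lemma \ref{lem:tight} is almost surely dominating.
\end{proposition}

\begin{proof}
By (P2), it is enough to show that every limit point $(\rho^1,\nu^1,0)$ of the uncontrolled system has $\mu^1_t=\mu^0_t$ for $t<\ts$. Fix $T\in(0,\ts)$. On $[0,T]$ the function $\La^0$ is continuous. It is also strictly increasing, since $Y$ can first reach it in any time interval.

By (M2) and this continuity, $\alpha L^{0,N}\ge\La^0-\eps$ on $[0,T]$ with probability tending to $1$. The law of large numbers then gives $\mu^1_t\le\P(Y_t\in\cdot\,,\ Y>\La^0-\eps\text{ on }[0,t])$. After touching a nondecreasing barrier, $Y$ crosses it at once. Letting $\eps\to0$, we obtain
\begin{equation}\label{mu1}
\mu^1_t\le\mu^0_t,\qquad t<T .
\end{equation}

Put $s(y):=\int_0^ye^{-2\beta z}dz$ and $f_x:=(s(x)-s)^+$. For any flow, $\langle\rho_t,f_x\rangle=\int_0^xF(t,z)e^{-2\beta z}dz$. Define
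\[
H(t,x):=\int_0^x\Big(\frac z\alpha-F^0(t,z)\Big)e^{-2\beta z}dz .
\]
On $\{\tau\le T\}$ we have $Y_\tau=\La^0_\tau$, so $F^0(T,z)=z/\alpha$ on $[0,\La^0_T]$. Hence $H(t,x)=\langle\rho^0_T-\rho^0_t,f_x\rangle$ for $x\le\La^0_T$. The process $s(Y)$ is a local martingale. If $x>\La^0_t$, then with positive probability $Y$ accumulates local time at $x$ during $(t,T\wedge\tau)$. Tanaka's formula therefore gives
\begin{equation}\label{Hpos}
H(t,x)>0\qquad\text{for }t<T\text{ and }\La^0_t<x\le\La^0_T .
\end{equation}

Next we claim that $H(t,x)\le0$ for $x=\La^1_t$. Let $\eta\ge0$ be smooth, equal to $1$ on $\R_-$ and to $0$ on $[1,\infty)$. For $R>x$, put $s_R(y):=\int_0^ye^{-2\beta z}\eta(z-R)\,dz$. The function $\frac12s_R''+\beta s_R'$ is bounded uniformly in $R$ and supported in $[R,R+1]$. By (F3), $\langle\rho^1_t-\rho^0_t,s_R\rangle\to0$ as $R\to\infty$. Now
\[
f_x=s_R(x)-s_R+(s_R-s_R(x))^+,
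\]
and the last term vanishes on the supports of $\nu^0_t$ and $\nu^1_t$. Thus \eqref{mu1} yields $\langle\rho^1_t,f_x\rangle\le\langle\rho^0_t,f_x\rangle$. By (F1), $F^1(t,z)\ge z/\alpha$ for $0\le z\le x$, and the claim follows.

Comparing with \eqref{Hpos}, we see that for each $t<T$ either $\La^1_t=\La^0_t$ or $\La^1_t>\La^0_T$. Suppose that $t_1:=\inf\{t:\La^1_t>\La^0_t\}<T$. Then $\La^1_{t_1}\ge\La^0_T$ by right-continuity. Before $t_1$, the measures in \eqref{mu1} have the same mass, so they agree. By (F3) and continuity, $\rho^1_{t_1}=\rho^0_{t_1}$. Now (F1) for $\rho^1$ gives $H(t_1,\La^0_T)\le0$, contradicting \eqref{Hpos}. Hence $L^1=L^0$ and $\mu^1=\mu^0$ on $[0,T)$.
\end{proof}

\subsection{Absence of crises}

Injections can concentrate banks, so the density of survivors may exceed $1/\alpha$. The corresponding bound on the distribution function is nevertheless preserved.

\begin{lemma}\label{lem:noover}
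Consider a flow and a continuous function $\gamma$ on $[0,T]$ with $\La_t\le\gamma_t$ and $F(t,\gamma_t)\le\gamma_t/\alpha$. Suppose that $\theta([0,x])\le x/\alpha$ for $0\le x\le\gamma_0$. Then $F(t,x)\le x/\alpha$ for all $t\le T$ and $0\le x\le\gamma_t$.
\end{lemma}

\begin{proof}
We first show that
\[
\omega(r):=\sup_{t\le T}\mu_t([\La_t,\La_t+r])\to0\qquad\text{as }r\to0 .
\]
Since $\nu$ is nondecreasing, (F2) and (F3) imply that for smooth, rapidly decaying $f\ge0$,
\[
\langle\mu_t,f_t\rangle\le\langle\theta,f_0\rangle+\int_0^t\langle\mu_s,(\partial_s+\tfrac12\partial_{yy}+\beta\partial_y)f_s\rangle\,ds+c\int_0^t\|\partial_yf_s\|_\infty\,ds .
\]
Take $f_s(y):=r\,p_{t-s+r^2}(y+\beta(t-s)-x)$, where $p$ is the heat kernel. This gives
\[
\mu_t([x,x+r])\le Cr\big(t^{-1/2}+c\log(1+t/r^2)\big),
\]
which settles the times bounded away from $0$. For small $t$, use $\La_t\to0$, $\rho_t\to\theta$ and $\theta(\{0\})=0$.

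For $r>0$, consider the continuous function
\[
\Theta(t,x):=\frac{W(t,x+r)-W(t,x)}r-\frac{x+r}\alpha
\]
on the compact set $K:=\{(t,x):0\le t\le T,\ \La_{t-}\le x\le\gamma_t-r\}$, with $\La_{0-}:=0$. The difference quotient lies between $F(t,x)$ and $F(t,x+r)$. On $\{x>\La_t\}$ we have $\Lc W=\beta L_t-M$, so $\Lc\Theta\le0$ there by (F2). By the strong maximum principle, a maximum of $\Theta-\eps t$ over $K$ must have $t=0$, $x=\gamma_t-r$ or $x=\La_{t-}$.

In the first two cases, $\Theta\le0$ by hypothesis. In the third, $F(s,x+r)\le L_{t-}+\omega(2r)$ for $s<t$ close to $t$, so $\Theta(t,x)\le\omega(2r)$ by continuity. Letting $\eps\to0$ and then $r\to0$ proves the claim for $\La_{t-}\le x\le\gamma_t$.

Finally, let $x<\La_{t-}$ and $s:=\inf\{s':\La_{s'}>x\}$, so that $\La_{s-}\le x\le\La_s$. After time $s$, both $V$ and $M$ vanish to the left of $x$, so $W$ no longer changes there. Hence $F(t,x-)=F(s,x-)\le x/\alpha$. Right-continuity in $x$ completes the proof.
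\end{proof}

When the conclusion of Lemma \ref{lem:noover} holds, (F1) shows that $\nu_t$ has density $1/\alpha$ on $[0,\La_t]$. We then define
\begin{equation}\label{wdef}
w(t,x):=\frac{(x^+)^2}{2\alpha}-W(t,x)=\frac{((x-\La_t)^+)^2}{2\alpha}-V(t,x),\qquad g(t,x):=\frac{x^+}\alpha-F(t,x).
\end{equation}
Both functions vanish for $x\le\La_t$. Moreover, $w$ is continuous, $g=\partial_xw$ is lower semicontinuous, and $g\ge-1$. Equation (F3) becomes
\begin{equation}\label{weq}
\Lc w=M-\frac1{2\alpha}\one_{\{x>\La_t\}}+\frac\beta\alpha(x-\La_t)^+ .
\end{equation}
The right side is locally bounded, so $g$ is continuous at positive times.

\begin{proof}[Proof of Theorem \ref{thm:limit}(i)]
Choose $r>0$ such that $\theta([0,x])<x/\alpha$ on $(0,r]$. By upper semicontinuity, $F^0(t,r)<r/\alpha$ on some interval $[0,T]$. Then $\La^0_t<r$ there, by (F1). Under the global hypothesis we may instead take $r=2\alpha$ and any $T$.

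In both cases, Lemma \ref{lem:noover} with $\gamma\equiv r$ gives $g^0\ge0$ for $x\le r$. By \eqref{weq}, $\Lc g^0\ge0$ on $\{x>\La^0_t\}$. If $\La^0$ jumped at $t\in(0,T)$, then $g^0(t,\cdot)$ would vanish on $(\La^0_{t-},\La^0_t)$. The strong maximum principle would give $g^0(t,r)=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:reg}
For a dominating flow, the following hold on $[0,\ts)$.
\begin{enumerate}
\item[(i)] We have $\La\le\La^0$, and $g(t,x)\ge0$ for $x\le\La^0_t$. Relations \eqref{wdef} and \eqref{weq} hold, and $\La$ is continuous.
\item[(ii)] If it is a laggard flow and $t>0$, then $\La_t<\La^0_t$ and $g(t,\cdot)>0$ on $(\La_t,\La^0_t]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Domination gives $\La\le\La^0$, and $F(t,x)\le F^0(t,x)$ for $x\ge\La^0_t$. Since $F^0(t,\La^0_t)=\La^0_t/\alpha$, Lemma \ref{lem:noover} applies with $\gamma=\La^0$. This proves (i) except for continuity, and shows that $g-g^0\ge0$ everywhere. By \eqref{weq},
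\begin{equation}\label{diff}
\Lc(w-w^0)=M-\frac1{2\alpha}\one_{\{\La_t<x\le\La^0_t\}}+\frac\beta\alpha\big((x-\La_t)^+-(x-\La^0_t)^+\big).
\end{equation}
The right side is nondecreasing in $x$ on $\{x>\La_t\}$. Hence $\Lc(g-g^0)\ge0$ there.

Suppose that $g-g^0$ vanishes at some point $(t,x)$ with $t>0$ and $x>\La_{t-}$. The strong maximum principle gives $g=g^0$, and so $w=w^0$, at all earlier times. Looking at large $x$ in \eqref{diff} and using (F2), we find $M=0$ a.e.\ before $t$. Then \eqref{diff} also gives $\La=\La^0$ before $t$.

A jump of $\La$ at time $t$ would produce such a point. It would follow that $\La_{t-}=\La^0_t\ge\La_t$, which is absurd. So $\La$ is continuous.

For a laggard flow, $M$ does not vanish a.e.\ on any time interval, because $L\le L^0<1$. Hence $g>g^0$ and $w>w^0$ on $\{t>0,\ x>\La_t\}$. Suppose $\La_t=\La^0_t=x_0$ for some $t>0$. By \eqref{diff}, $w-w^0$ is a positive supersolution on $(0,t)\times(x_0,\infty)$, and it vanishes at $(t,x_0)$. Hopf's lemma gives $g(t,x_0)>g^0(t,x_0)$. Both sides are zero, so this is impossible. This proves (ii).
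\end{proof}

\subsection{The comparison principle}

We first show that defaults stop for a while once the laggard has left the boundary.

\begin{lemma}\label{lem:detach}
If a laggard flow satisfies $V(t_1,x_1)=0$ for some $x_1>\La_{t_1}$, then $L$ is constant on $[t_1,t_1+h]$ for some $h>0$.
\end{lemma}

\begin{proof}
Fix $x_0\in(\La_{t_1},x_1)$, and put $b(t,x):=Ke^{\lambda(t-t_1)}((x-x_0)^+)^4$. Choose $K$ so large that
\[
b(t_1,x)\ge(x-x_1)^+\ge V(t_1,x).
\]
Since $\lambda y^4-6y^2\ge-9/\lambda$, we have $\Lc b\ge-9eK/\lambda\ge-c$ on $(t_1,t_1+1/\lambda)\times\R$ for large $\lambda$.

The function $W-V$ is nondecreasing in $t$, so (F3) gives $\Lc V\le-M$. Thus $\Lc(V-b)\le c-M$, and the right side vanishes a.e.\ on $\{V>b\}$. By Lemma \ref{lem:kato} and right-continuity, $V(t,x)=0$ for $x\le x_0$ and $t\in[t_1,t_1+1/\lambda)$.

In this region $W=\langle\nu_t,(x-\cdot)^+\rangle$ and $\partial_tW=-M\le0$. As $\nu$ is nondecreasing, $\nu_t=\nu_{t_1}$ on $[0,x_0)$. If $L_t>L_{t_1}$, then (F1) gives $\nu_t([0,x])\ge x/\alpha>L_{t_1}$ for $x$ slightly larger than $\La_{t_1}$. This is a contradiction.
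\end{proof}

\begin{proposition}\label{prop:comp}
Let $(\rho^*,\nu^*,M^*)$ be a dominating laggard flow, and let $(\rho,\nu,M)$ be any dominating flow. Then $\La^*\le\La$ and $w\le w^*$ on $[0,\ts)$.
\end{proposition}

\begin{proof}
Both inequalities hold at time $0$, and the functions involved are continuous. It therefore suffices to assume them at some $t_0<\ts$ and to prove them on an interval $I=[t_0,t_0+h]$.

\medskip\noindent
\emph{Step 1: choice of the interval.} There are $h,\eta>0$ and $x_1<x_2<x_3$ such that $t_0+h<\ts$ and
\begin{equation}\label{window}
\begin{gathered}
\La^*<x_1\text{ on }I,\qquad g^*(t_0,\cdot)>0\text{ on }(\La^*_{t_0},x_3],\\
g^*\ge0\text{ on }I\times(-\infty,x_3],\qquad g^*\ge\eta\text{ on }I\times[x_1,x_3].
\end{gathered}
\end{equation}
If $t_0>0$, take $x_3=\La^0_{t_0}$ and use Proposition \ref{prop:reg}. If $t_0=0$, take $x_3$ small and use Assumption \ref{ass}, the lower semicontinuity of $g^*$, and Lemma \ref{lem:noover} with $\gamma\equiv x_3$.

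\medskip\noindent
\emph{Step 2: sliding the laggard flow.} Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,x_1]$ and to $1$ on $[x_2,\infty)$. Put $\lambda:=\|\chi''\|_\infty/\eta$ and $a_t:=\eps e^{\lambda(t-t_0)}$, with $\eps>0$ so small that $a\le x_3-x_2$ on $I$. Define
\[
\tilde w(t,x):=w^*(t,x+a_t)+2a_t\chi(x),\qquad\tilde\La_t:=\La^*_t-a_t .
\]
Then
\[
\Lc\tilde w=(\Lc w^*)(t,x+a_t)+a_t\big[\lambda g^*(t,x+a_t)+2\lambda\chi-\chi''+2\beta\chi'\big].
\]
The bracket is nonnegative. For $x\le x_1$ this follows from $g^*\ge0$, for $x_1\le x\le x_2$ from $g^*\ge\eta$, and for $x\ge x_2$ from $g^*\ge-1$. By \eqref{weq},
\begin{equation}\label{super}
\Lc\tilde w\ge M^*(t,x+a_t)-\frac1{2\alpha}\one_{\{x>\tilde\La_t\}}+\frac\beta\alpha(x-\tilde\La_t)^+ .
\end{equation}
Similarly, $\tilde w-w^*=\int_x^{x+a_t}g^*(t,y)\,dy+2a_t\chi(x)$ is nonnegative, and it is at least $a_t$ for $x\ge x_2$. By \eqref{window}, at time $t_0$ it is positive and continuous on $[\La^*_{t_0},x_2]$. Hence
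\[
\delta:=\inf_{x\ge\La^*_{t_0}}(\tilde w-w^*)(t_0,x)>0 .
\]

\medskip\noindent
\emph{Step 3: lifting the other flow.} Define
\[
\hat w(t,x):=\frac{((x-\La_t)^+)^2}{2\alpha}-V(t,x-\delta).
\]
This moves the survivors up by $\delta$ and leaves the boundary in place. We can write $\hat w(t,x)=w(t,x-\delta)+q(x-\La_t)$, where
\[
q(z):=\frac{(z^+)^2-((z-\delta)^+)^2}{2\alpha}.
\]
Since $q$ and $\La$ are nondecreasing, $q(x-\La_t)$ is nonincreasing in $t$. Applying \eqref{weq} to the first term, we get
\begin{equation}\label{sub}
\Lc\hat w\le M(t,x-\delta)-\frac1{2\alpha}\one_{\{x>\La_t\}}+\frac\beta\alpha(x-\La_t)^+ .
\end{equation}
The function $V(t,\cdot)$ is nondecreasing and $1$-Lipschitz, and it vanishes for $x\le\La_t$. So $w\le\hat w\le w+\delta\one_{\{x>\La_t\}}$. By the choice of $\delta$ and the inequalities assumed at $t_0$, we have $\hat w(t_0,\cdot)\le\tilde w(t_0,\cdot)$.

\medskip\noindent
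\emph{Step 4: comparison while the boundaries are ordered.} Let $t_1$ be the largest time in $I$ such that $\tilde\La\le\La$ on $[t_0,t_1]$. Since $\tilde\La_{t_0}<\La_{t_0}$, we have $t_1>t_0$. Consider $D:=\hat w-\tilde w$ on $[t_0,t_1]\times\R$.

If $x\le\La_t$, then $\hat w=0$, while $\tilde w\ge w^*\ge0$ by Proposition \ref{prop:reg}(i). If $V^*(t,x+a_t)=0$, then
\[
\tilde w\ge\frac{((x-\tilde\La_t)^+)^2}{2\alpha}\ge\frac{((x-\La_t)^+)^2}{2\alpha}\ge\hat w .
\]
Hence, a.e.\ on $\{D>0\}$, we have $x>\La_t\ge\tilde\La_t$ and $M^*(t,x+a_t)=c$. There the right side of \eqref{sub} minus that of \eqref{super} equals
\[
M(t,x-\delta)-c+\frac\beta\alpha(\tilde\La_t-\La_t)\le0 .
\]
Lemma \ref{lem:kato} and continuity give $\hat w\le\tilde w$ on $[t_0,t_1]\times\R$.

\medskip\noindent
\emph{Step 5: the boundaries do not cross.} Suppose $t_1<t_0+h$. Then $\tilde\La_{t_1}=\La_{t_1}<x_1$. Choose $x>\La_{t_1}$ with $x\le\min(\La_{t_1}+\delta,x_1)$. At this point $\chi(x)=0$ and $V(t_1,x-\delta)=0$, so
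\[
0\le(\tilde w-\hat w)(t_1,x)=-V^*(t_1,x+a_{t_1}).
\]
Since $x+a_{t_1}>\La^*_{t_1}$, Lemma \ref{lem:detach} shows that $\La^*$ is constant for a while after $t_1$. During that time $\tilde\La$ decreases and $\La$ does not. This contradicts the definition of $t_1$.

Thus $\La^*-a\le\La$ and $w\le\hat w\le\tilde w$ on $I$. The interval $I$ does not depend on $\eps$, so letting $\eps\to0$ completes the proof.
\end{proof}

\subsection{Completion of the proofs}

The infinite horizon is handled by an estimate that is uniform in $N$.

\begin{lemma}\label{lem:tail}
For all $N$ and $T$, we have $\E[L^{*,N}_\infty-L^{*,N}_T]\le e^{c\alpha-c^2T/2}$.
\end{lemma}

\begin{proof}
Under $\phi^*$, let $R_t:=\frac1N\sum_{i:\,\tau_i>t}e^{-cY^i_t}$. The largest term in the sum belongs to the laggard, and it is at least $R_t$. Between defaults, the drift of $R$ is therefore at most
\[
\Big(\frac{c^2}2-c\beta\Big)R_t-c^2R_t\le-\frac{c^2}2R_t .
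\]
By (P1), each default lowers $R$ by at least $e^{-c\alpha}/N$. Hence $e^{c^2t/2}R_t$ and $R_t+e^{-c\alpha}L^{*,N}_t$ are supermartingales. It follows that $e^{-c\alpha}\,\E[L^{*,N}_\infty-L^{*,N}_T]\le\E[R_T]\le e^{-c^2T/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}(ii) and (iii)]
Existence follows from Lemma \ref{lem:tight} and Proposition \ref{prop:dom}. Applying Proposition \ref{prop:comp} in both directions shows that two dominating laggard flows have the same $\La$ and $w$. They therefore have the same $\nu$ and $\rho$. The rest of (ii) is Proposition \ref{prop:reg}.

For any sequence of strategies, every limit $L$ is continuous on $[0,\ts)$. The processes $L^{\phi,N}$ are monotone, so they converge uniformly on $[0,T]$ along the corresponding subsequence. This proves the statement about cascades. For $\phi^*$ the only possible limit is $L^*$, which proves the convergence.
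\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(i) Take any sequence of strategies. Each limit point satisfies $L\ge L^*$ on $[0,T]$, by Propositions \ref{prop:dom} and \ref{prop:comp}, and the convergence is uniform there. This proves the first assertion. Together with Theorem \ref{thm:limit}(iii), it gives \eqref{value}.

(ii) Along a convergent subsequence, the quantity inside the expectation in $J^N$ tends to $\langle\mu_T,U(\cdot-\La_T)\rangle$. Indeed, $U$ is continuous on $(0,\infty)$, and $\mu_T$ has no atom at $\La_T$ because $g(T,\La_T)=0$. So it suffices to show that the laggard flow maximizes this quantity.

For $y>0$, we can write $U(y)=U(0+)+\int(y\wedge x)\,\pi(dx)$ with $\pi$ a positive measure on $(0,\infty)$. The constant term is covered by $L^*_T\le L_T$. For the other terms,
\[
\langle\mu_T,(\cdot-\La_T)\wedge x\rangle=x(1-L_T)-V(T,\La_T+x).
\]
Put $d:=\La_T-\La^*_T\ge0$. The inequality $w\le w^*$ at $(T,\La^*_T+x)$ gives
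\[
V^*(T,\La^*_T+x)\le V(T,\La^*_T+x)+\frac{x^2-((x-d)^+)^2}{2\alpha}\le V(T,\La_T+x)+x(L_T-L^*_T).
\]
This is the required inequality.

(iii) Since $S^{\phi,N}_\infty\le S^{\phi,N}_T$, the upper bound follows from \eqref{value} by letting $T\to\infty$. The lower bound for $\phi^*$ follows from Lemma \ref{lem:tail}. That lemma also gives
\[
1-L^*_\infty\ge\P(\tau>T)-e^{c\alpha-c^2T/2}.
\]
We have $\P(\tau>1,\ Y_1>\alpha+1)>0$ and $\La^0\le\alpha$. Hence $\P(\tau>T)\ge C^{-1}T^{-1/2}$ for $T\ge1$, and the right side is positive for large $T$.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

Put $\xi_s:=B_s-\beta s$. Since $(y-z_0)^+\le y^2/(4z_0)$ and $\E[B_\sigma^2]=\E[\sigma]$, we have $\kappa_T\le1/(4z_0)$. It is enough to prove (i) and (ii) for finite $T$, by Lemma \ref{lem:tail} and the identity $\kappa_\infty=\sup_{T<\infty}\kappa_T$.

\begin{proof}[Proof of (i)]
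Choose $\delta\in(0,z_0/2)$ with $\kappa_T+4\delta/z_0^2\le c$. By Lemma \ref{lem:tight}, it suffices to show that every laggard flow has $t_1:=\inf\{t:L_t>0\}>T$.

Suppose $t_1\le T$. Before $t_1$ we have $W=V$. So $\Lc W=-c$ on the open set where $W>0$, and $W$ is smooth there. If $W(t,\delta)>0$ for some $t\in(0,t_1)$, let
\[
\sigma:=t\wedge\inf\{s\in[0,t]:W(t-s,\delta+\xi_s)=0\}.
\]
It\^o's formula gives
\[
W(t,\delta)=\E\big[(\delta+\xi_t-Z)^+\one_{\{\sigma=t\}}\big]-c\,\E[\sigma].
\]
Now $(\delta+\xi_t-Z)^+\le(\xi_t-Z)^++\delta\one_{\{B_t>z_0/2\}}$, and $\P(B_\sigma>z_0/2)\le4\E[\sigma]/z_0^2$. Hence $W(t,\delta)\le(\kappa_T+4\delta/z_0^2-c)\E[\sigma]\le0$, a contradiction.

Since also $W(0,\delta)=0$, continuity gives $W(t_1,\delta)=0$. Then $\La_{t_1}=0$ by (F1). Lemma \ref{lem:detach} shows that $L$ stays at zero beyond $t_1$, contrary to the definition of $t_1$.
\end{proof}

\begin{proof}[Proof of (ii)]
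If the claim fails, there are $p>0$, integers $N_k\to\infty$ and strategies $\phi_k$ with $\P(\Delta^{\phi_k,N_k}_T<1/k)\ge p$. On this event, (P1) gives $\nu^{N_k}_T([0,x])\le x/\alpha+1/k$ for all $x\ge0$. By Lemma \ref{lem:tight}, there is then a flow with $\nu_t([0,x])\le x/\alpha$ for all $t<T$ and $x\ge0$.

By (F1), $\nu_t$ has density $1/\alpha$ on $[0,\La_t]$. So (F3) reads
\[
\Lc W=-M-\frac1{2\alpha}\one_{\{0<x<\La_t\}}+\beta\nu_t([0,x])\qquad\text{on }(0,T)\times\R .
\]
By (F2), the first two terms on the right are supported on disjoint sets, up to a null set. Hence $\Lc W\ge-c'$, where $c':=\max(c,1/(2\alpha))<\kappa_T$.

Mollifying $W$ and applying It\^o's formula shows that $W(t-s,\xi_s)-c's$ is a supermartingale on $[0,t]$, for every $t\le T$. Since $W\ge0$ and $W(t,0)=0$, every $\sigma$ in \eqref{kappa} satisfies
\[
\E\big[(\xi_t-Z)^+\one_{\{\sigma=t\}}\big]\le\E[W(t-\sigma,\xi_\sigma)]\le c'\,\E[\sigma].
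\]
Thus $\kappa_T\le c'$, a contradiction.
\end{proof}

Finally, let $\theta=\delta_1$ and $\beta=0$. In \eqref{kappa}, take for $\sigma$ the minimum of $t$ and the hitting time of $-\eps$. By the reflection principle, as $\eps\to0$ the numerator is asymptotic to $2\eps\,\P(B_t>1)$ and the denominator to $2\eps\sqrt{2t/\pi}$. The choice $t=16/9$ gives
\[
\kappa_\infty\ge\tfrac34\sqrt{\pi/2}\;\P(B_1>\tfrac34)>0.21 .
\]
This completes the proof of Theorem \ref{thm:crit}.

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In this section, estimates on proportions of banks hold with probability tending to $1$ as $N\to\infty$, by the law of large numbers.

\subsection{Case of a horizon beyond the crisis}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
A proportion of more than $0.13$ of the banks have $\min_{[0,1]}B^i\le-3/2$. Each of them needs more than $1/2$ in injections to survive until time $1$, so at most $2cN=0.1N$ of them do. Hence $\sigma:=\inf\{t:L^{*,N}_t\ge0.03\}\le1$.

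Before $\sigma$, more than $0.97N$ banks are alive, and their values $Y^i$ add up to at most
\[
N+cN+\sum_i\max_{[0,1]}B^i\le1.9N .
\]
So the laggard has $Y^i<2$, and no bank is pushed above the level $2$. It follows that $Y^i_\sigma\le2+2\max_{[0,1]}|B^i|$. A bank that survives beyond $\sigma$ has $Y^i_\sigma>0.03\alpha$. The proportion of survivors is thus at most $4\exp(-(0.03\alpha-2)^2/8)$, which is less than $e^{-\alpha^2/10^4}$ for large $\alpha$.

Now choose $\lfloor N/(400\alpha^2)\rfloor$ banks in advance and give each of them the constant rate $20\alpha^2$. This respects the budget. Put $t_\alpha:=1/(10\alpha)$. Then $\P(\min_{[0,t_\alpha]}B\le-1/2)\le4t_\alpha<1/(2\alpha)$. By (P1), $\alpha L^{\phi,N}\le1/2$ on $[0,t_\alpha]$.

With probability $1-e^{-10\alpha^2}$, a chosen bank has $B^i_t+10\alpha^2t>-1/2$ for all $t$. It then satisfies $Y^i_t>1/2+10\alpha^2t$. This exceeds $1/2$ before $t_\alpha$ and $\alpha$ afterwards, so the bank never defaults. The lower bound follows.
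\end{proof}

\subsection{Case of $\beta<0$}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $\alpha=1$, $\beta=-b$ and $c=\eta b$, and let $\theta$ be uniform on $[0,2b]$. We first fix a small $\eta>0$ and then take $b$ large. The proof of Lemma \ref{lem:free} does not use the sign of $\beta$. Since $Y_t$ has density at most $1/(2b)<1/\alpha$, the inequality in (F1) excludes jumps of $L^0$. So $\ts=\infty$.

Put $z_i:=Z^i/b$ and $k^i_t:=b^{-1}\int_0^t\phi^i_s\,ds$. The $z_i$ are uniform on $[0,2]$, and the average of the $k^i$ grows at rate at most $\eta$. Let $o(1)$ denote terms that vanish as $b\to\infty$. Apart from a proportion $o(1)$ of the banks,
\[
X^i_t/b=z_i-t+k^i_t+o(1)\qquad\text{uniformly in }t\le1 .
\]
Up to $o(1)$, the banks with $z_i>1$ therefore survive until time $1$ under every strategy. We count the survivors with $z_i<1$.

Give the rate $\dot k^i=2\sqrt\eta$ to as many banks with $z_i\in[1-\sqrt\eta,1]$ as the budget allows. This saves a proportion $\sqrt\eta/2-o(1)$.

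Now consider $\phi^*$, and put $\eps:=2\sqrt\eta$. At any time $t\le1$, the banks with $z_i\in[t+\eps,t+2\eps]$ form a proportion close to $\sqrt\eta$, and all but $o(1)$ of them are alive. At most a proportion $\eta/\eps=\sqrt\eta/2$ have $k^i_t>\eps$. So the laggard always has $X^i_t/b\le4\eps$.

Let $d:=\eta^{1/3}$. Apart from the exceptional banks, those with $z_i>1-d$ receive nothing before time $1-d-5\eps$. They therefore share a budget of at most $\eta(d+5\eps)$. A survivor needs $k^i_1\ge1-z_i-o(1)$, so saving a proportion $m$ among the banks with $1-d<z_i<1$ costs at least $m^2-o(1)$. Among the banks with $z_i\le1-d$, at most a proportion $\eta/d+o(1)$ can be saved. In total, $\phi^*$ saves a proportion of at most
\[
\sqrt{\eta(d+5\eps)}+\frac\eta d+o(1)=O(\eta^{2/3})+o(1).
\]
For small $\eta$ and large $b$, this is less than $\sqrt\eta/4$.
\end{proof}

\end{document}
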